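# Involutions, knots, and Floer E-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a relative 10/8-type inequality for spin 4-manifolds with involution for each rational slope $\lambda\ge1$. The correction terms are additive and come from the Lubin–Tate cohomology of the real Seiberg–Witten Floer homotopy type. Slope one gives the stable form of the inequality of Konno, Miyazawa and Taniguchi, and for large slope the correction term is the real Frøyshov invariant. Every inequality in the family is attained, and the new ones improve on slope one by arbitrarily large factors. We give applications to stabilizing numbers of topologically slice knots.

## 1. Introduction

### 1.1. Overview

This paper extends the relative 10/8-inequality for involutions to a one-parameter family of inequalities.

By a *triple* $Y=(Y,\mathfrak t,\iota)$ we mean an oriented spin rational homology 3-sphere with a smooth involution that preserves the orientation and $\mathfrak t$, and whose fixed-point set is non-empty and of codimension two. A *cobordism of triples* is a compact connected smooth spin cobordism $W$ with $b_1(W)=0$, together with an extension of the involutions that preserves the orientation and the spin structure. Put
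$$b(W)=b^+(W)-b^+_\iota(W),$$
where $b^+_\iota$ is the maximal dimension of a positive-definite subspace of $H^2(W;\mathbb R)$ fixed by $\iota$.

Real Seiberg–Witten theory gives two kinds of constraints on a cobordism from $Y_0$ to $Y_1$. Building on Furuta [Fu], Manolescu [Ma] and Kato [Ka], Konno, Miyazawa and Taniguchi [KMT1] proved
$$-\frac{\sigma(W)}{16}+\kappa(Y_0)\le b(W)+\kappa(Y_1).\tag{1.1}$$
In [KMT2] they defined the additive real Frøyshov invariant $\delta_R$ and proved
$$-\frac{\sigma(W)}{16}+\delta_R(Y_0)\le\delta_R(Y_1)\qquad\text{if }b(W)=0,\tag{1.2}$$
together with a variant for $b(W)=1$.

A bounded constant can be added to (1.1) for spherical Floer homotopy types ([KMT1, §3.8], [MPT]). The inequality has also been applied to higher branched covers [KPT2], and $\kappa$ has been computed for many Seifert spaces [FT]. As far as we know, the coefficient of $b(W)$ is one in every earlier version that holds for arbitrary $b(W)$. We show that (1.1) and (1.2) lie at the two ends of a family.

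### 1.2. Relative 10/8-inequalities of arbitrary slope

**Theorem 1.1.** *For each rational number $\lambda\ge1$ there is a real-valued invariant $\theta_\lambda$ of triples with the following properties.*

*(i) It is additive under equivariant connected sum. It vanishes on $S^3$ with the standard involution, and $\theta_\lambda(-Y)=-\theta_\lambda(Y)$.*

*(ii) Every cobordism of triples $W$ from $Y_0$ to $Y_1$ satisfies*
$$-\frac{\sigma(W)}{16}+\theta_\lambda(Y_0)\le\lambda\,\bigl(b^+(W)-b^+_\iota(W)\bigr)+\theta_\lambda(Y_1).\tag{1.3}$$

*(iii) We have $\theta_1(Y)\le\kappa(Y)\le\theta_1(Y)+\frac32$.*

*(iv) For each $Y$, we have $\theta_\lambda(Y)=\delta_R(Y)$ for all sufficiently large $\lambda$.*

The case $\lambda=1$ implies (1.1) when $Y_0=S^3$, and implies it up to $3/2$ in general. For large $\lambda$, (1.3) extends (1.2) to arbitrary $b(W)$. In particular, for each $Y$ there is one slope $\lambda$ such that
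$$-\sigma(W)/16\le\lambda\, b(W)+r\,\delta_R(Y)$$
for all $r$ and all fillings $W$ of $\#_rY$.

The following calculation shows that the slopes $\lambda>1$ carry new information. For $n\ge1$, let $K_n$ be the pretzel knot $P(-(4n+1),\,8n+1,\,8n+3)$. Its double branched cover is
$$\Sigma_n=\Sigma(4n+1,\,8n+1,\,8n+3).$$
We choose the mirror of $K_n$ for which $\Sigma_n$ bounds the negative-definite plumbing, and equip $\Sigma_n$ with the covering involution.

**Theorem 1.2.** *We have $\theta_\lambda(\Sigma_n)=\lambda$ for $1\le\lambda\le n$, and $\theta_\lambda(\Sigma_n)\ge n$ for $\lambda\ge n$.*

**Corollary 1.3.** *Every cobordism of triples $W$ from $S^3$ to $\#_r(-\Sigma_n)$ satisfies*
$$\frac{\sigma(W)}{16}\ge n\,\bigl(r-b(W)\bigr).$$
*Moreover, for every $\lambda$ and every $r\ge1$, equality holds in (1.3) for some $W$ with $b(W)=r$.*

For the same manifolds, (1.1) gives at best $\sigma(W)/16\ge r-b(W)$, because $\kappa(\#_r(-\Sigma_n))\ge-r$. The gain is thus a factor of $n$ throughout the range $b(W)<r$.

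**Remark 1.4.** One might hope for a single inequality of the form (1.3) with correction term $\delta_R$ and a universal slope. No such inequality exists. Indeed, $\delta_R(\Sigma_n)\ge n$ by Theorems 1.1(iv) and 1.2, while §3.3 gives a cobordism from $\Sigma_n$ to $S^3$ with $\sigma=0$ and $b=1$.

### 1.3. Knot concordance homomorphisms

For a knot $K\subset S^3$, let $\theta_\lambda(K)$ be the invariant of its double branched cover. Our convention is $\sigma(T(2,3))=-2$.

**Theorem 1.5.** *Each $\theta_\lambda$ is a homomorphism on the smooth concordance group. Let $W$ be a smooth compact connected oriented cobordism from $S^3$ to $S^3$ with $H_1(W;\mathbb Z)=0$. Let $S\subset W$ be a smooth connected oriented cobordism from $K$ to $K'$ such that $[S]$ is twice a characteristic class. With $\Delta=\sigma(K')-\sigma(K)$, we have*
$$-\frac{\sigma(W)}8+\frac{[S]^2}{32}-\frac{\Delta}{16}+\theta_\lambda(K)\le\lambda\Bigl(b^+(W)+g(S)-\frac{[S]^2}4+\frac\Delta2\Bigr)+\theta_\lambda(K').$$

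### 1.4. Applications to stabilizing numbers

For a knot with vanishing Arf invariant, $\mathrm{sn}(K)$ is the least $s$ such that $K$ bounds a smooth null-homologous disk in the punctured $\#_sS^2\times S^2$; see [CN]. The knots $K_n$ have Alexander polynomial one. They are therefore topologically slice [FQ], and their topological stabilizing numbers vanish.

**Theorem 1.6.**

*(i) If $\mathrm{Arf}(K)=0$ and $\sigma(K)=0$, then $\mathrm{sn}(K)\ge|\theta_\lambda(K)|/\lambda$ for every $\lambda$. If in addition $\delta_R(K)\ne0$, then $\mathrm{sn}(\#_rK)$ grows linearly in $r$.*

*(ii) We have $\mathrm{sn}(\#_rK_n)=r$ for all $n,r\ge1$.*

*(iii) The concordance group has a subgroup $\mathbb Z^\infty$ of topologically slice knots on which $\delta_R=0$ and $0\le\kappa\le3/2$, but in which every non-zero element $J$ satisfies $\liminf_{r\to\infty}\mathrm{sn}(\#_rJ)/r>0$.*

The bound $\mathrm{sn}(K)\ge-\frac9{16}\sigma(K)-\kappa(K)$ of [KMT1] is vacuous on the subgroup in (iii).

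### 1.5. Floer E-theory and formal groups

The proof of (1.1) compares two $K$-theoretic Euler classes at a generator of $\mathbb Z_4$. They are $1-i$ and $2$, and the slope is half the ratio of their 2-adic valuations. We replace the multiplicative group by a formal group of larger height, and $i$ by a point of order four on it. Every rational slope $\lambda\ge1$ arises in this way.

Evaluating Lubin–Tate cohomology at torsion points is the character theory of Hopkins, Kuhn and Ravenel [HKR]. The duality that we use is close to that of Strickland [Str]. The family $\theta_\lambda$ is modelled on the $\Upsilon$-invariant [OSS].

Stoffregen [Sto] used the manifolds $\Sigma(p,2p-1,2p+1)$ in $Pin(2)$-theory. The computation of Manolescu's $\kappa$ for connected sums by Dai, Sasahira and Stoffregen [DSS] is the non-equivariant precedent for $\theta_1(\Sigma_n)=1$. The geometric step in Theorem 1.2 is an instance of the adjunction relations of [DSS] and [KPT1].

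**Remark 1.7.** We do not obtain any slope $\lambda<1$. Such an inequality, applied to $X\#X$ with the involution exchanging the summands, would improve the coefficient $10/8$ in Furuta's theorem. It cannot come from the $\mathbb Z_4$-equivariant Bauer–Furuta map alone, by the examples of Stolz [St] and Crabb [Cr]. For closed manifolds, (1.3) gives nothing beyond Kato's inequality. We also leave open whether the invariants of §2, taken over all formal groups, give all asymptotic obstructions to the existence of that map.

### 1.6. Structure of the paper

Section 2 constructs an additive invariant of $\mathbb Z_4$-spectra and compares it with $K$-theory and ordinary cohomology. Section 3 applies it to Floer homotopy types and proves Theorems 1.1 and 1.2 and Corollary 1.3. Section 4 treats knots.

## 2. Lubin–Tate theory and $\mathbb Z_4$-spectra

### 2.1. Points of order four

Let $G=\langle j\rangle\cong\mathbb Z_4$ and $H=\{\pm1\}\subset G$. Embed $G$ in the circle group $\mathbb T$ by $j\mapsto i$, and let $\chi$ be the standard character of $\mathbb T$. In the notation of [KMT1],
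$$\mathbb C_+=\chi,\qquad \mathbb C_-=\chi^{-1},\qquad \tilde{\mathbb C}=\tilde{\mathbb R}\oplus\tilde{\mathbb R}=\chi^2 .$$

**Definition 2.1.** A *datum of slope $\lambda$* consists of the following.

- An $E_\infty$-ring $R$ with $\pi_*R=R_0[u^{\pm1}]$, where $|u|=2$ and $R_0$ is a complete regular local ring, together with a complex orientation $x\in R^0(B\mathbb T)=R_0[[x]]$. We write $[n](x)$ for the $n$-series of its formal group law.
- A surjection $\phi:R_0[[x]]\to\mathcal O$ onto the ring of integers of a finite extension $L$ of $\mathbb Q_2$, such that $\phi([4](x))=0$ and $\phi([2](x))\neq0$.

Normalize the valuation $\nu$ of $L$ by $\nu(\phi(x))=1$, and abbreviate $\nu(\phi(c))$ to $\nu(c)$. We require that $\nu([2](x))=2\lambda$ and that $\mathcal O$ contain an element of valuation $\lambda$.

**Lemma 2.2.** *There is a datum of every rational slope $\lambda\ge1$.*

*Proof.* For $\lambda=1$, take 2-complete $K$-theory with $x=1-\chi$, and put $\mathcal O=\mathbb Z_2[i]$ and $\phi(\chi)=i$.

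Let $\lambda>1$, and let $h\ge 2$ be the least integer with $2^h>2\lambda$. The universal deformation $F$ of the Honda formal group of height $h$ has a coordinate for which
$$[2](x)=2x+_Fu_1x^2+_F\cdots+_Fu_{h-1}x^{2^{h-1}}+_Fx^{2^h}.$$
Normalize the valuation of $\overline{\mathbb Q}_2$ by $\nu(2)=4\lambda-2$. Specialize $u_1$ to an element of valuation $2\lambda-2$, and the other $u_i$ to zero.

The Newton polygon of $[2](x)$ then has vertices
$$(1,\,4\lambda-2),\qquad(2,\,2\lambda-2),\qquad(2^h,\,0).$$
Its last slope is greater than $-1$, because $2^h>2\lambda$. Hence $[2](x)$ has a root $\epsilon_0$ of valuation $2\lambda$. The polygon of $[2](x)-\epsilon_0$ begins with the segment from $(0,2\lambda)$ to $(2,2\lambda-2)$. So there is $x_0$ with $\nu(x_0)=1$ and $[2](x_0)=\epsilon_0$.

Choose $L$ containing $x_0$, $\sqrt{\epsilon_0}$ and the value of $u_1$, and let $\mathbb F$ be its residue field. Let $E$ be the Lubin–Tate spectrum of the Honda formal group over $\mathbb F$, which is an $E_\infty$-ring [GH]. Put $R=F(\mathbb{CP}^\infty_+,E)$, so that
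$$R_0=W(\mathbb F)[[u_1,\dots,u_{h-1},y]].$$
Define $\phi$ by the specialization above, by $x\mapsto x_0$, and by sending $y$ to a uniformizer. The last choice makes $\phi$ surjective. ∎

For each $\lambda$ we fix one datum constructed in this way. The results of §§2.2–2.4 hold for any datum.

### 2.2. Cohomology with coefficients in a valuation ring

Put $\mathcal R=F(B\mathbb T_+,R)$, so that $\pi_0\mathcal R=R_0[[x]]$. For $\Gamma=\mathbb T,G,H$, let $\mathcal D_\Gamma=\mathrm{Fun}(B\Gamma,\mathrm{Mod}_R)$, a symmetric monoidal stable category with unit $\mathbf 1$. We regard a finite $\Gamma$-spectrum $X$ as the object $R\wedge X$ of $\mathcal D_\Gamma$.

Perfect $\mathcal R$-modules form the thick subcategory of $\mathcal D_{\mathbb T}$ generated by $\mathbf 1$. By restriction we also regard them as objects of $\mathcal D_G$ and $\mathcal D_H$. The Thom isomorphism and periodicity identify $S^{\chi^n}$ with $\mathbf 1$, and the inclusion $S^0\to S^{\chi^n}$ with $[n](x)$.

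For a finite $G$-spectrum $X$, let $X^\vee$ be its Spanier–Whitehead dual, and put $M(X)=\mathrm{map}_{\mathcal D_G}(X,\mathbf 1)$.

**Lemma 2.3.** *The $\mathcal R$-module $M(X)$ is perfect, and $M(S^0)\simeq\mathcal R/[4](x)$. There is a natural equivalence $M(X^\vee)\simeq\Sigma^{-1}\mathrm{Hom}_{\mathcal R}(M(X),\mathcal R)$.*

*Proof.* The orbit $\mathbb T/\mathbb Z_n$ is the unit circle in $\chi^n$. Thus $(\mathbb T/\mathbb Z_n)_+$ is the fiber of $[n](x):\mathbf 1\to\mathbf 1$ in $\mathcal D_{\mathbb T}$. By induction on cells, $\mathbb T_+\wedge_GX$ is a perfect module, and by adjunction $M(X)$ is its dual. This proves the first two claims. The third follows from the Wirthmüller isomorphism $(\mathbb T_+\wedge_GX)^\vee\simeq\Sigma^{-1}\mathbb T_+\wedge_GX^\vee$. ∎

Both $R_0[[x]]$ and $\mathcal O$ are regular local rings, so $\mathfrak p=\ker\phi$ is generated by a regular sequence $q_1,\dots,q_s$. Put
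$$\mathcal K=\mathcal R/q_1\otimes_{\mathcal R}\cdots\otimes_{\mathcal R}\mathcal R/q_s,\qquad \pi_*\mathcal K=\mathcal O[u^{\pm1}].$$
The quotient of an even $E_\infty$-ring by a regular sequence admits the structure of an $E_1$-algebra over that ring ([An], [HW]). We fix such a structure on $\mathcal K$. For $i\in\mathbb Z/2$, define
$$N^i(X)=\pi_{-i}\bigl(M(X)\otimes_{\mathcal R}\mathcal K\bigr)=[X,\Sigma^i\mathcal K]_{\mathcal D_G}.$$
These are finitely generated $\mathcal O$-modules. Since $[4](x)\in\mathfrak p$, the modules $N^0(S^0)$ and $N^1(S^0)$ are free of rank one. The first is generated by the unit $1$. Choose a generator $\zeta$ of the second.

**Lemma 2.4.** *The following exist and are natural in $X$ and $X'$.*

*(i) An $\mathcal O$-bilinear product $N^0(X)\times N^0(X')\to N^0(X\wedge X')$ with $1\cdot1=1$.*

*(ii) A pairing $N^0(X)\times N^1(X^\vee)\to\mathcal O$ that is perfect modulo torsion.*

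*(iii) An $\mathcal O$-linear operation $Q:N^1(X)\to N^0(X)$ with $Q\zeta\ne0$.*

*Proof.* The multiplication of $\mathcal K$ gives (i). By Lemma 2.3,
$$M(X^\vee)\otimes_{\mathcal R}\mathcal K\simeq\Sigma^{-1}\mathrm{Hom}_{\mathcal K}(\mathcal K\otimes_{\mathcal R}M(X),\mathcal K).$$
So (ii) is the universal coefficient theorem over the graded principal ideal domain $\pi_*\mathcal K$.

For (iii), write $[4](x)=\sum g_iq_i$. The derivative of $[4](x)$ is $4$ times a unit, so it does not lie in $\mathfrak p$. Hence $[4](x)\notin\mathfrak p^2$, and we may assume that $g_1\notin\mathfrak p$. Define $\mathcal K'$ like $\mathcal K$, with $q_1^2$ in place of $q_1$. There is a cofiber sequence
$$\mathcal K\xrightarrow{\,q_1\,}\mathcal K'\longrightarrow\mathcal K\longrightarrow\Sigma\mathcal K .$$
Let $Q$ be induced by the last map. For $X=S^0$, it is the connecting map of the snake lemma for multiplication by $[4](x)$ on
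$$0\to\mathcal O\to\pi_0\mathcal K'\to\mathcal O\to0.$$
Thus $Q\zeta$ is a unit multiple of $\phi(g_1)\neq0$. ∎

### 2.3. An additive invariant

Let $\mathcal S$ be the class of finite $G$-spectra $X$ whose geometric fixed points satisfy $\Phi^GX\simeq S^0$. It is closed under smash products and duals. Call a $G$-map between members of $\mathcal S$ *admissible* if it induces an equivalence on $\Phi^G$.

**Lemma 2.5.** *An admissible map induces an isomorphism on $N^*\otimes_{\mathcal O}L$.*

*Proof.* Its cofiber $C$ is finite and satisfies $S^{\infty\tilde{\mathbb C}}\wedge C\simeq0$. Hence $C\to S^{n\tilde{\mathbb C}}\wedge C$ is null for some $n$. So $\phi([2](x))^n\ne0$ annihilates $N^*(C)$. ∎

For $X\in\mathcal S$ we have
$$\operatorname{colim}_n\,[S^{-n\tilde{\mathbb C}},X]^G=\pi_0\Phi^GX\cong\mathbb Z.$$
A generator gives admissible maps $X\leftarrow S^{-n\tilde{\mathbb C}}\to S^0$, where the second is the Euler class. By Lemma 2.5, these give an isomorphism
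$$\rho_X:N^*(X)\otimes L\longrightarrow N^*(S^0)\otimes L.$$
It is well defined up to sign, and up to sign it commutes with admissible maps. By naturality, it is also compatible up to sign with the structures in Lemma 2.4. Define
$$\nu_0(X)=\min\{\nu(c):c\cdot 1\in\rho_XN^0(X)\},\qquad \nu_1(X)=\min\{\nu(c):c\,\zeta\in\rho_XN^1(X)\}.$$

**Lemma 2.6.** *There is a constant $C$, depending only on the datum, such that the following hold for all $X,X'\in\mathcal S$.*

*(i) If there is an admissible map $X\to X'$, then $\nu_0(X)\le\nu_0(X')$.*

*(ii) $\nu_0(X\wedge X')\le\nu_0(X)+\nu_0(X')$.*

*(iii) $\nu_1(X)=-\nu_0(X^\vee)$.*

*(iv) $0\le\nu_0(X)+\nu_0(X^\vee)\le C$.*

*Proof.* In (i), the image of $N^0(X')$ is contained in that of $N^0(X)$. Part (ii) follows from the product.

The pairing of $1$ with $\zeta$ is a unit. So Lemma 2.4(ii) says that the images of $N^0(X^\vee)$ and $N^1(X)$ are inverse fractional ideals. This is (iii).

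The coevaluation $S^0\to X\wedge X^\vee$ is admissible, so (i) and (ii) give the lower bound in (iv). Applying $Q$ gives $\nu_0(X)\le\nu_1(X)+\nu(Q\zeta)$. Together with (iii), this gives the upper bound. ∎

**Proposition 2.7.** *The limit $\theta(X)=\lim_{n\to\infty}\nu_0(X^{\wedge n})/n$ exists for $X\in\mathcal S$, and has the following properties.*

*(i) $\theta(X\wedge X')=\theta(X)+\theta(X')$ and $\theta(X^\vee)=-\theta(X)$.*

*(ii) If there is an admissible map $X\to X'$, then $\theta(X)\le\theta(X')$.*

*(iii) $\theta(S^{\mathbb C_\pm})=1$ and $\theta(S^{\tilde{\mathbb R}})=\lambda$.*

*(iv) $\nu_1(X)\le\theta(X)\le\nu_0(X)$.*

*Proof.* The sequence $\nu_0(X^{\wedge n})$ is subadditive and bounded below by $-n\nu_0(X^\vee)$. So the limit exists and is at most $\nu_0(X)$. The function $\theta$ inherits monotonicity and subadditivity from $\nu_0$.

Lemma 2.6(iv), applied to $X^{\wedge n}$, gives $\theta(X^\vee)=-\theta(X)$. The admissible map $X\to X\wedge X'\wedge X'^\vee$ then gives
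$$\theta(X)\le\theta(X\wedge X')-\theta(X'),$$
so $\theta$ is additive.

For a complex representation $V$ with $V^G=0$, the number $\nu_0(S^V)$ is the valuation of the Euler class of $V$. The Euler classes of $\mathbb C_+$, $\mathbb C_-$ and $\tilde{\mathbb C}$ have valuations $1$, $1$ and $2\lambda$. This proves (iii). Finally, $\nu_1(X)=-\nu_0(X^\vee)\le-\theta(X^\vee)=\theta(X)$. ∎

### 2.4. A divisibility criterion

The next proposition bounds $\theta$ from below using only $H$-equivariant information about a $G$-map.

For $c\in R_0[[x]]$ with $0<\nu(c)<\infty$, put $\mathcal K_c=\mathcal K\otimes_{\mathcal R}\mathcal R/c$. This is again a quotient by a regular sequence, and hence an $E_1$-algebra over $\mathcal R$. Every element of valuation at least $\nu(c)$ acts on it by a null map.

**Proposition 2.8.** *Let $f:S^0\to X$ be admissible, and let $0<\nu(c)\le\lambda$. Suppose that the composite $\mathbf 1\xrightarrow{f}X\to X\otimes\mathcal K_c$ is null in $\mathcal D_H$. Then $\theta(X)\ge\nu(c)$.*

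*Proof.* We construct a $\mathcal K$-module $Z$ in $\mathcal D_G$ that is rationally non-zero and becomes induced from $H$ modulo $c$.

Put $T=S^{\tilde{\mathbb R}}$ and let $a:\mathbf 1\to T$ be the inclusion. Let $a'$ be the composite of $a\otimes1:T\to T\otimes T$ with the Thom isomorphism $T\otimes T\simeq\mathbf 1$. Then $a'a=[2](x)$. Since $2\nu(c)\le2\lambda$, there is a multiple $c'$ of $c$ with $\phi(cc')=\phi([2](x))$. Define
$$Z_0=\operatorname{cofib}\left(\begin{pmatrix}c&a'\\a&c'\end{pmatrix}:\mathbf 1\oplus T\to\mathbf 1\oplus T\right),\qquad Z=\mathcal K\otimes Z_0 .$$

*Step 1: the finitely generated $\mathcal O$-module $[\mathbf 1,Z]$ has positive rank.* By Lemma 2.5, $a$ identifies $[\mathbf 1,\mathcal K\otimes T]\otimes L$ with $[\mathbf 1,\mathcal K]\otimes L=L$. The matrix defining $Z$ then becomes
$$\begin{pmatrix}\phi(c)&\phi([2](x))\\1&\phi(c')\end{pmatrix}.$$
Its determinant is zero, and its cokernel injects into $[\mathbf 1,Z]\otimes L$.

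*Step 2: the map $f\otimes Z$ is divisible by $c$.* After tensoring with $\mathcal K_c$, the diagonal entries of the matrix are null. The cofibers of $a$ and $a'$ are $\Sigma(G/H)_+$ and $T\otimes\Sigma(G/H)_+$. Therefore
$$Z/c\simeq\mathcal K_c\otimes(G/H)_+\otimes\Sigma(\mathbf 1\oplus T).$$
Using the multiplication of $\mathcal K_c$, the hypothesis implies that $f\otimes\mathcal K_c$ is null in $\mathcal D_H$. Inducing up, $f\otimes\mathcal K_c\otimes(G/H)_+$ is null in $\mathcal D_G$, and hence so is $f\otimes Z/c$. It follows that the composite $Z\to X\otimes Z\to X\otimes Z/c$ is null. Thus $f\otimes Z=c\,f'$ for some $f':Z\to X\otimes Z$.

*Step 3: the estimate.* Iterating Step 2 shows that $f^{\wedge n}\otimes Z$ is divisible by $c^n$. Let $y:X^{\wedge n}\to\mathcal K$ be a class in $N^0(X^{\wedge n})$. Put $e=y\circ f^{\wedge n}\in\mathcal O$, so that $e=\pm\rho(y)$. The composite
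$$Z\xrightarrow{f^{\wedge n}\otimes 1}X^{\wedge n}\otimes Z\xrightarrow{y\otimes1}\mathcal K\otimes Z\longrightarrow Z$$
is divisible by $c^n$, and it acts on $[\mathbf 1,Z]$ as multiplication by $e$. By Step 1, $\nu(e)\ge n\nu(c)$. Hence $\nu_0(X^{\wedge n})\ge n\nu(c)$ for all $n$. ∎

**Corollary 2.9.** *Let $f:S^0\to X$ be admissible, and let $n\ge1$. Suppose that there is a stable $H$-map $\psi:S^0\to S^0$, of degree $\pm1$ on fixed points, such that $f\psi$ factors $H$-equivariantly through the inclusion $S^0\to S^{n\mathbb C_+}$. Then $\theta(X)\ge\min(\lambda,n)$.*

*Proof.* The underlying degree of $\psi$ is odd, so $\psi$ is an equivalence in $\mathcal D_H$. Hence $f$ is divisible by $x^n$ in $\mathcal D_H$. Choose $c$ with $\nu(c)=\min(\lambda,n)$. Then $x^n$ is null on $\mathcal K_c$, and Proposition 2.8 applies. ∎

### 2.5. Comparison with $K$-theory and ordinary cohomology

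Let $D$ be a space of type $G$-SWF at level $2t$. This means that $D$ is a pointed finite $G$-CW complex, $D^H\simeq S^{t\tilde{\mathbb C}}$, and $G$ acts freely off $D^H$. Put $X=D\wedge S^{-t\tilde{\mathbb C}}$. The inclusion of $D^H$ gives an admissible map $f:S^0\to X$, which is also an equivalence on $\Phi^H$.

Let $\mathfrak J\subset R(G)$ be the image of $f^*$ in equivariant $K$-theory. As in [KMT1, §3.2], let $k(D)$ be the least $k$ such that $(1-\chi^2)y=2^k(1-\chi^2)$ for some $y\in\mathfrak J$.

**Proposition 2.10.** *For $\lambda=1$, we have $\frac12\theta(X)\le k(D)\le\frac12\theta(X)+\frac32$.*

*Proof.* The annihilator of $1-\chi^2$ in $R(G)$ is $(1+\chi^2)$, and $R(G)/(1+\chi^2)=\mathbb Z[i]$. By localization, the image of $\mathfrak J$ in $\mathbb Z[i]$ contains a power of $2$. It is therefore generated by $(1-i)^\mu$ for some $\mu$, and $k(D)=\lceil\mu/2\rceil$.

Since $G$ is a 2-group, the Atiyah–Segal completion theorem gives $\pi_0M(X)=K_G(X)\otimes\mathbb Z_2$. Here $\mathcal K=\mathcal R/(1+\chi^2)$, so there are natural maps
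$$\pi_0M(X)\to N^0(X),\qquad N^1(X)\to\pi_0M(X).$$
The first gives $\nu_0(X)\le\mu$. For $X=S^0$, the second sends $\zeta$ to a generator of the ideal $(1-\chi^2)$, which has valuation $2$. Thus $\mu\le\nu_1(X)+2$. By Proposition 2.7(iv), $\theta(X)\le\mu\le\theta(X)+2$, and the claim follows. ∎

Write $H^*(BH;\mathbb F_2)=\mathbb F_2[w]$. Let $d(X)$ be the least degree of a class in $H^*_H(X;\mathbb F_2)$ that is not $w$-torsion. By localization, this module has rank one over $\mathbb F_2[w]$. The Künneth and universal coefficient theorems show that $d$ is additive and that $d(X^\vee)=-d(X)$.

**Proposition 2.11.** *If $d(X)$ is even, then $\theta(X)\ge d(X)/2$ for all sufficiently large $\lambda$.*

*Proof.* The class $\bar f=(f^\vee)^*1\in H^0_H(X^\vee;\mathbb F_2)$ is not torsion. Modulo torsion, it is therefore $w^{d(X)}$ times a generator.

Replace $X$ by $X\wedge S^{l\mathbb C_+}$, and $f$ by its composite with the inclusion. This multiplies $\bar f$ by $w^{2l}$, and adds $l$ to both $\theta(X)$ and $d(X)/2$. For large $l$ it kills the torsion term. We may thus assume that $d(X)=2m>0$ and that $\bar f$ is divisible by $w^{2m}$.

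Let $S$ be the unit sphere of $m\mathbb C_+$, and put $B=(X^\vee\wedge S_+)_{hH}$. This is a finite spectrum independent of $\lambda$. The map $f^\vee$ defines a class $B\to S^0$. It vanishes in $\mathbb F_2$-cohomology, because $w^{2m}=0$ on $S/H$.

Let $k(h)$ be connective Morava $K$-theory. The fiber of $k(h)\to H\mathbb F_2$ is $\Sigma^{2^{h+1}-2}k(h)$. So the class also vanishes in $k(h)^0(B)$ once $2^{h+1}-2>\dim B$, which holds for large $\lambda$. Equivalently, the map of Borel $H$-spectra
$$S^0\xrightarrow{f}X\longrightarrow X\wedge (S_+)^\vee\wedge k(h)\tag{2.1}$$
is null.

Take $c=x^m$ and assume also that $\lambda\ge m+1$. By the construction in Lemma 2.2, the elements $2,u_1,\dots,u_{h-1}$ vanish in $\pi_0\mathcal K_c$. So the unit of $\mathcal K_c$ extends over each of $E/2,E/u_1,\dots,E/u_{h-1}$. Using the multiplication, it extends over their tensor product over $E$. That product is 2-periodic Morava $K$-theory, so the unit factors through $k(h)$.

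The unit also factors through $(S_+)^\vee$, since $R\wedge(S_+)^\vee\simeq\mathcal R/x^m$. Multiplying the two factorizations gives a unital map $(S_+)^\vee\wedge k(h)\to\mathcal K_c$. Composing it with (2.1) verifies the hypothesis of Proposition 2.8. Hence $\theta(X)\ge m$. ∎

## 3. Seiberg–Witten Floer E-theory for involutions

### 3.1. Floer homotopy types

We recall what we need from [KMT1, §3]. A triple $Y$ with an invariant metric has a $G$-equivariant Conley index $I$. Its double is $D=I\wedge I^\dagger$, where $\dagger$ twists the action by $j\mapsto-j$. This is a space of type $G$-SWF at some level $2t$. For a suitable $\ell\in\mathbb Q$, the formal desuspension
$$DSWF(Y)=\Sigma^{-t\tilde{\mathbb C}}\,\Sigma^{-\ell(\mathbb C_+\oplus\mathbb C_-)}D$$
is an invariant of $Y$. It has the following properties.

**(F1)** We have $DSWF(S^3)=S^0$, and $DSWF(-Y)$ is dual to $DSWF(Y)$ [KMT1, §§3.5, 3.10].

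**(F2)** There are admissible maps in both directions between $DSWF(Y\#Y')$ and $DSWF(Y)\wedge DSWF(Y')$ [KMT1, §3.9].

**(F3)** A cobordism of triples gives an admissible map [KMT1, §§3.6, 3.7]
$$\Sigma^{-\frac{\sigma(W)}{16}(\mathbb C_+\oplus\mathbb C_-)}DSWF(Y_0)\longrightarrow\Sigma^{b(W)\tilde{\mathbb C}}DSWF(Y_1).$$
It is the double of an admissible map between suspensions of the Conley indices.

With $X=D\wedge S^{-t\tilde{\mathbb C}}$, the invariants of [KMT1] and [KMT2] are
$$\kappa(Y)=k(D)-\ell,\qquad\delta_R(Y)=\tfrac14d(X)-\ell .$$
Here $d(X)$ is even because $D$ is a double. We also have $\delta_R(-Y)=-\delta_R(Y)$.

**Definition 3.1.** Using the datum of slope $\lambda$, put
$$\theta_\lambda(Y)=\tfrac12\theta(X)-\ell .$$

By Proposition 2.7(i) and (iii), this depends only on $DSWF(Y)$.

### 3.2. Proof of Theorem 1.1

Property (i) follows from (F1), (F2) and Proposition 2.7. Applying $\theta$ to (F3) gives
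$$-2\cdot\frac{\sigma(W)}{16}+2\theta_\lambda(Y_0)\le2\lambda\,b(W)+2\theta_\lambda(Y_1),$$
which is (ii). Property (iii) is Proposition 2.10. By Proposition 2.11, for large $\lambda$ we have both $\theta_\lambda(Y)\ge\delta_R(Y)$ and $\theta_\lambda(-Y)\ge\delta_R(-Y)$. Both invariants change sign under orientation reversal, so (iv) follows. ∎

### 3.3. Calculations

We use two standard facts about real spin$^c$ structures. Let $\mathbb R_-$ be the sign representation of $H$, so that $\mathbb C_\pm$ restricts to $2\mathbb R_-$.

**(R1)** [KMT2] A real spin$^c$ rational homology sphere has an $H$-equivariant Floer spectrum $SWF_R$. A real spin$^c$ cobordism with $b_1=b^+=0$ gives an $H$-map
$$BF:\Sigma^{\frac{c_1^2-\sigma}{8}\mathbb R_-}SWF_R(Y_0)\to SWF_R(Y_1)$$
of degree $\pm1$ on fixed points. In the spin case, these are the restrictions to $H$ of the undoubled objects in §3.1. For a lens space with its standard involution, positive scalar curvature gives $SWF_R=S^{\delta\mathbb R_-}$, where $\delta$ is half the Heegaard Floer correction term.

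**(R2)** ([Mi, §2], [KPT1, §3]) The map of a composite of two such cobordisms, glued along a rational homology sphere, is the composite of their maps.

Signs and identifications of representation spheres will not affect the argument.

*Proof of Theorem 1.2.* **Upper bound.** The knot $K_n$ has a Seifert surface of genus one and has signature zero. The double cover of $B^4$ branched along the pushed-in surface is spin, with $b_1=0$, $b_2=2$, $\sigma=0$ and $b^+_\iota=0$. Reverse its orientation and remove an invariant ball. This gives a cobordism $V_n$ from $\Sigma_n$ to $S^3$ with $\sigma=0$ and $b=1$. By (1.3), $\theta_\lambda(\Sigma_n)\le\lambda$.

It remains to prove that $\theta_\lambda(\Sigma_n)\ge\min(\lambda,n)$.

**The plumbing.** Put $p=4n+1$. Then $\Sigma_n$ bounds the negative-definite plumbing $P$ consisting of a chain of $(-2)$-spheres $C_1,\dots,C_{4p-1}$ and a $(-p)$-sphere $C_0$ that meets $C_{2p-1}$ once. The covering involution extends over $P$ as complex conjugation on each disk bundle. It acts by $-1$ on $H^2(P;\mathbb Z)$, so every spin$^c$ structure on $P$ is real. Consider
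$$\xi=\sum_{i=1}^{4p-1}\min(i,4p-i)\,[C_i].$$
We have
$$\xi\cdot C_0=2p-1,\qquad\xi\cdot C_{2p}=-2,\qquad\xi\cdot C_i=0\ \text{ otherwise}.$$
Thus $\xi$ is characteristic, and $\xi^2=-4p=\sigma(P)$. It gives an $H$-map $BF(P,\xi):S^0\to SWF_R(\Sigma_n)$, which we factor in two ways.

**First factorization.** Let $A$ be an invariant neighborhood of the chain, and put $W_0=P\setminus\operatorname{int}A$. Then $W_0$ is obtained from $\Sigma_n\times[0,1]$ by attaching one 2-handle. It has $H_1=0$, $b^+=0$ and $\sigma=-1$. Since $\xi$ is supported in $A$, it restricts to the unique spin structure on $W_0$.

Identify $H_2(A)$ with $\{y\in\mathbb Z^{4p}:\sum y_i=0\}$, carrying the negative Euclidean form. Then $\xi=(1,\dots,1,-1,\dots,-1)$. Every element of $\xi+2H_2(A)$ has odd entries, so $\xi$ has maximal square in this class. The formula for correction terms of plumbings [OS] gives
$$\delta(\partial A,\xi)=\frac{\xi^2-\sigma(A)}8=-\frac18 .$$
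Hence $BF(A,\xi)$ is a map between spheres of the same dimension. After desuspension, it is an $H$-map $\psi:S^0\to S^0$ of degree $\pm1$ on fixed points.

The shift $-\sigma(W_0)/8=\frac18$ cancels $\delta(\partial A,\xi)$. So the undoubled map of the spin cobordism $W_0$ is an admissible $G$-map
$$f:S^0\longrightarrow X_n .$$
Here $X_n$ is the Conley index of $\Sigma_n$, desuspended so that $DSWF(\Sigma_n)=X_n\wedge X_n^\dagger$. We are free to twist $X_n$ by multiples of $\mathbb C_+-\mathbb C_-$ to obtain this form. By (R2), $BF(P,\xi)=f\psi$ as $H$-maps.

**Second factorization.** Let $U$ be an invariant disk bundle over $C_0$, and put $\xi'=\xi+2[C_0]$. Then $\xi'\cdot C_0=-1$, and $\xi$ and $\xi'$ induce the same spin$^c$ structure on the lens space $\partial U$. Moreover,
$$\frac{(\xi'|_U)^2-(\xi|_U)^2}{8}=\frac{(2p-1)^2-1}{8p}=2n .$$
After desuspension, $BF(U,\xi')$ is a map $S^0\to S^{l\mathbb R_-}$ of degree $\pm1$ on fixed points, which forces $l\ge0$. Then $BF(U,\xi)$ is such a map $S^0\to S^{(l+2n)\mathbb R_-}$.

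For $m>0$, a stable $H$-map $S^0\to S^{m\mathbb R_-}$ is determined by its degree on fixed points. So $BF(U,\xi)$ is the inclusion up to sign. By (R2), $BF(P,\xi)$ factors through the inclusion $S^0\to S^{2n\mathbb R_-}=S^{n\mathbb C_+}$.

**Conclusion.** Corollary 2.9 now gives $\theta(X_n)\ge\min(\lambda,n)$. The twist $\dagger$ is trivial on $H$, so the same bound holds for $X_n^\dagger$. Therefore
$$\theta_\lambda(\Sigma_n)=\tfrac12\bigl(\theta(X_n)+\theta(X_n^\dagger)\bigr)\ge\min(\lambda,n).\qquad∎$$

*Proof of Corollary 1.3.* We have $\theta_n(\#_r(-\Sigma_n))=-rn$, so the first claim is (1.3) with $\lambda=n$. For the second, choose $n\ge\lambda$ and perform the construction of $V_n$ on $\#_rK_n$, using a Seifert surface of genus $r$. This gives a cobordism from $\#_r\Sigma_n$ to $S^3$ with $\sigma=0$ and $b=r$. Both sides of (1.3) equal $r\lambda$. ∎

## 4. Applications to knot theory

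### 4.1. Branched covers

*Proof of Theorem 1.5.* By [KMT1, §§3.11, 4.1], the double cover $\Sigma(S)$ branched along $S$ has $b_1=0$ and a unique spin structure, and it satisfies
$$\sigma(\Sigma(S))=2\sigma(W)-\tfrac12[S]^2+\Delta,\qquad b(\Sigma(S))=b^+(W)+g(S)-\tfrac14[S]^2+\tfrac12\Delta .$$
Substituting these into (1.3) gives the inequality. Applying it to a concordance in both directions shows that $\theta_\lambda$ is a concordance invariant. Additivity follows from Theorem 1.1(i). ∎

### 4.2. Stabilizing numbers

*Proof of Theorem 1.6.* (i) Suppose that $K$ bounds a null-homologous disk in the punctured $\#_sS^2\times S^2$. Theorem 1.5 gives $0\le\lambda s+\theta_\lambda(K)$. The mirror of $K$ also bounds such a disk, so $|\theta_\lambda(K)|\le\lambda s$. For the second claim, choose $\lambda$ with $\theta_\lambda(K)=\delta_R(K)$ and use additivity.

(ii) Since $\theta_1(K_n)=1$, part (i) gives $\mathrm{sn}(\#_rK_n)\ge r$. As $\mathrm{sn}$ is subadditive, it remains to show that $\mathrm{sn}(K_n)\le1$. We use Norman's trick.

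The knot $K_n$ is algebraically slice, so its genus-one Seifert surface contains a non-separating simple closed curve $\alpha$ of self-linking zero. Choose an immersed disk in $B^4$ bounded by $\alpha$ whose double points have algebraic sum zero. In $B^4\#(S^2\times S^2)$, tube this disk to $S^2\times\mathrm{pt}$. Then remove each double point by tubing into a parallel copy of $\mathrm{pt}\times S^2$.

The result is an embedded disk in the class $[S^2\times\mathrm{pt}]$, so it induces the zero framing on $\alpha$. Compressing the Seifert surface along it gives a null-homologous disk bounded by $K_n$.

(iii) Choose integers $n_i$ and $\lambda_i$ inductively, starting with $n_1=1$. Given $n_1,\dots,n_i$, Theorem 1.1(iv) provides $\lambda_i\ge n_i$ such that $\theta_\lambda(K_{n_j})$ is constant on $\lambda\ge\lambda_i$ for all $j\le i$. Choose $n_{i+1}>\lambda_i$.

Let $J=\sum_{j\le i}a_j[K_{n_j}]$ with $a_i\ne0$. If $i=1$, then $\theta_1(J)=a_1\ne0$. If $i>1$, Theorem 1.2 shows that
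$$\theta_\lambda(J)=\text{const}+a_i\lambda\qquad\text{for }\lambda_{i-1}\le\lambda\le n_i .$$
In either case $\theta_\lambda(J)\neq0$ for some $\lambda$. Thus the knots $K_{n_j}$ freely generate a subgroup of topologically slice knots. By (i), every non-zero element $J$ of it satisfies
$$\mathrm{sn}(\#_rJ)\ge r\,|\theta_\lambda(J)|/\lambda$$
for a suitable $\lambda$ with $\theta_\lambda(J)\ne0$.

On this subgroup, $\theta_1$ takes values in $\mathbb Z$ and $\delta_R$ takes values in $\frac1{16}\mathbb Z$. Their common kernel is therefore free abelian of infinite rank. On it we have $0\le\kappa\le3/2$ by Theorem 1.1(iii). ∎
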